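# The multi-valued inverse of a quasiregular map is quasisymmetric, but its image need not be bi-Lipschitz Euclidean

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soultanis showed that the multi-valued inverse $F$ of a proper quasiregular map of degree $d$ is a quasiregular curve in Almgren's space $\mathcal A_d(\mathbb R^n)$. We prove a two-sided, finite-scale version of this theorem: $F$ is quantitatively quasisymmetric, also across the branch values. Its image is locally Ahlfors regular and supports a $(1,1)$-Poincaré inequality. We then answer negatively Soultanis's question whether the image has local bi-Lipschitz parametrizations, for all $n\ge2$ and $d\ge2$. The construction also gives quasiconformal maps $\phi$ of $\mathbb R^n$, with dilatation arbitrarily close to $1$, such that $1+J_\phi$ is nowhere comparable to a quasiconformal Jacobian.

## 1. Introduction

Let $n\ge2$, and let $f:\Omega\to\Omega'$ be a proper quasiregular map of degree $d$ between domains of $\mathbb R^n$. Write $K_I,K_O$ for its inner and outer dilatations and $K=\max(K_I,K_O)$. Let $\mathcal A_d(\mathbb R^n)=(\mathbb R^n)^d/S_d$, with the quotient metric $d_{\mathcal A}$. The *multi-valued inverse* of $f$ is
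$$F:\Omega'\to\mathcal A_d(\mathbb R^n),\qquad F(y)=\sum_{x\in f^{-1}(y)}\iota(f,x)[\![x]\!],$$
where $\iota$ is the local index. Put $\Omega_f=F(\Omega')$.

Off a relatively closed null set, $F$ is locally given by $d$ quasiconformal inverse branches $g_1,\dots,g_d$. Let $\omega$ be the sum of the volume forms of the $d$ factors. Then
$$w:=\star F^*\omega=\sum_jJ_{g_j},\qquad \mu(E):=\int_EF^*\omega=|f^{-1}E|.$$
We write $|DF|$ for the operator norm of $(Dg_1,\dots,Dg_d)$, and $\mathbf JF=\det(\sum_j Dg_j^TDg_j)^{1/2}$.

### Previous results

Soultanis [So, Theorem 1.2, Lemma 3.1, Proposition 3.9] proved that $F$ is a homeomorphism onto $\Omega_f$, belongs to $W^{1,n}_{loc}$, satisfies the area formula, and is a quasiregular curve:
$$|DF|^n\le d^{n/2-1}K_I\,\star F^*\omega\quad\text{a.e.}\tag{1.1}$$
We use these facts below. He also proved [So, Theorem 1.4] that $F$ distorts $n$-modulus by a factor at most $K_IK_O$, and that $\Omega_f$ is upper Ahlfors regular and satisfies a non-quantitative "infinitesimal" $n$-Poincaré inequality.

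He left open lower Ahlfors regularity and the $(1,1)$-Poincaré inequality [So, Remark 6.3]. He asked whether $\Omega_f$ admits local bi-Lipschitz parametrizations [So, §1.4]. I know of no later progress on these questions.

The constant in (1.1) cannot be lowered, since equality holds for the winding map $(r,\theta,z)\mapsto(r,d\theta,z)$. On the other hand, an inequality like (1.1) does not by itself control the geometry at finite scales. Hitruhin and Tsantaris [HT] showed that injective quasiregular curves need not be locally quasisymmetric.

Ahlfors regular quasisymmetric images of $\mathbb R^n$ without bi-Lipschitz parametrizations were constructed by Semmes [Se2], Laakso [L] and Bishop [B], in connection with the quasiconformal Jacobian problem [BHS]. Those constructions do not provide spaces of the form $\Omega_f$, which off the branch values are locally graphs of tuples of quasiconformal maps.

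### New results

Identify $\Omega_f$ with $(\Omega',\varrho)$, where $\varrho(y,z)=d_{\mathcal A}(F(y),F(z))$. Euclidean balls are denoted $B(y,r)$ and $\varrho$-balls $B_\varrho(y,s)$. Put
$$\Delta(y)=\operatorname{dist}(y,\mathbb R^n\setminus\Omega'),\qquad s(y)=\operatorname{dist}_\varrho\big(y,\Omega'\setminus B(y,\Delta(y)/2000)\big).$$
Both are taken to be $\infty$ if $\Omega'=\mathbb R^n$. Both are bounded away from zero on compact sets.

**Theorem A.** *There are a constant $C$ and a distortion function $\eta$, depending only on $n,K,d$, such that the following hold for every $y\in\Omega'$.*

1. *If $0<4r<\Delta(y)$, then*
$$\sup_{|p-y|\le r}\varrho(y,p)\le C\inf_{z\in\Omega',\,|z-y|\ge r}\varrho(y,z).$$
*The map $F$ is $\eta$-quasisymmetric on $B(y,\Delta(y)/10)$.*

2. *If $0<r=|y-z|<\Delta(y)/10$, then*
$$C^{-1}\int_{B(y,r)}F^*\omega\le d_{\mathcal A}(F(y),F(z))^n\le C\int_{B(y,r)}F^*\omega .$$

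3. *If $0<s<s(y)$, then $C^{-1}s^n\le\mathcal H^n_\varrho(B_\varrho(y,s))\le Cs^n$, and $B_\varrho(y,s)$ is contractible in $B_\varrho(y,Cs)$. For every $\varrho$-Lipschitz function $u$, with pointwise Lipschitz constant $\operatorname{Lip}_\varrho u$,*
$$\inf_{c\in\mathbb R}\int_{B_\varrho(y,s)}|u-c|\,d\mathcal H^n_\varrho\le Cs\int_{B_\varrho(y,Cs)}\operatorname{Lip}_\varrho u\,d\mathcal H^n_\varrho .$$

4. *We have $|DF|^n\le K_I\,\mathbf JF$ a.e., and $\operatorname{Mod}_n\Gamma\le K_I\operatorname{Mod}_nF(\Gamma)$ for every path family $\Gamma$ in $\Omega'$.*

Part 2 is the finite-scale form of (1.1). Part 4 removes the factor $K_O$ from one of the two modulus inequalities of [So].

The next theorem shows that the quasisymmetric parametrization of $\Omega_f$ cannot in general be replaced by any bi-Lipschitz one. The assumption $d\ge2$ is necessary, since $\Omega_f=\Omega$ when $d=1$.

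**Theorem B.** *Let $f_0:\Omega\to\Omega'$ be any proper quasiregular map of degree $d\ge2$, and let $\kappa>1$. There are homeomorphisms $\phi$ of $\Omega$, arbitrarily close to the identity in the uniform spherical metric, such that $f=f_0\circ\phi^{-1}$ is quasiregular,*
$$K_I(f)\le\kappa K_I(f_0),\qquad K_O(f)\le\kappa K_O(f_0),$$
*and no nonempty open subset of $\Omega_f$ admits a bi-Lipschitz embedding into $\mathbb R^n$.*

**Theorem C.** *For every $n\ge2$ and $\kappa>1$ there is a $\kappa$-quasiconformal map $\phi:\mathbb R^n\to\mathbb R^n$ such that no nonempty open subset of its graph admits a bi-Lipschitz embedding into $\mathbb R^n$. On no ball is $1+J_\phi$ comparable to the Jacobian of a quasiconformal map.*

In particular, the weights comparable to quasiconformal Jacobians are not closed under addition.

**Credit for methods.** The Poincaré inequality is proved with degree-one Lipschitz maps, an idea of David and Semmes [DS, Se1]. The obstruction behind Theorems B and C is Bishop's observation [B] that Euclidean paths can avoid sparse holes at very small cost. We combine it with corrugations in the style of Nash and Kuiper [N, Ku]. The main new ingredient is a potential on pairs of matrices, which lets us stretch a surface while keeping both of its coordinate projections almost conformal.

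## 2. Proof of Theorem A

In this section constants depend only on $n,K,d$.

### Part 1

Normalize $y=0$ and $r=1$, so that $\overline B(0,4)\subset\Omega'$. Let $z\in\Omega'$ with $|z|\ge1$, and put $s=\varrho(0,z)>0$. Write $F(0)=\sum[\![x_j]\!]$ and $F(z)=\sum[\![x_j']\!]$ with $|x_j-x_j'|\le s$.

*Spheres with small oscillation.* Let $\lambda(p)=(4-|p|)_+$ and
$$\pi(p)=\big(\min\{1,\lambda(p)\}\,p,\ \lambda(p)\big)\in\mathbb R^{n+1}.$$
Put $h=\pi\circ f$ on $\Omega$ and $h=0$ elsewhere. Since $f$ is proper, $h$ is continuous, has compact support in $\Omega$, and belongs to $W^{1,n}(\mathbb R^n)$. Moreover
$$\int|Dh|^n\le C\int_{f^{-1}B(0,4)}J_f\le C.$$
The Sobolev inequality on spheres gives $(\operatorname{osc}_{\partial B(c,t)}h)^n\le Ct\int_{\partial B(c,t)}|Dh|^n$ for a.e. $t$. Integrating against $dt/t$, we find a constant $T>2$ with the following property. For all $c\in\mathbb R^n$ and $\rho>0$ there is $t\in(2\rho,T\rho)$ such that
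$$\operatorname{osc}_{\partial B(c,t)}h<\varepsilon:=1/(4d).\tag{2.1}$$

Choose $\rho=s(2T)^k$, with $0\le k\le d^2$, such that no distance $|x_i-x_j|$ lies in $(\rho,2T\rho]$. Let $\{c_i\}$ be a maximal subset of $\{x_j\}$ with mutual distances greater than $\rho$. Choose balls $D_i=B(c_i,t_i)$ as in (2.1). Their closures are disjoint, and each pair $x_j,x_j'$ lies in a single $D_i$.

*Counting preimages.* Let $N_i(p)$ be the number of points of $F(p)$ in $D_i$, with multiplicity. Then
$$N_i(0)=N_i(z),\qquad\sum_iN_i(0)=d.$$
Since $F$ is continuous, $N_i$ is locally constant on $\Omega'\setminus f(\Omega\cap\partial D_i)$. We claim that
$$N_i=N_i(0)\quad\text{on }\overline B(0,2)\setminus E_i,\tag{2.2}$$
where $E_i$ is either empty or a closed ball of radius $\varepsilon$.

If $f(\Omega\cap\partial D_i)$ misses $\overline B(0,2)$, take $E_i=\emptyset$. Otherwise it contains a point $p_i\in\overline B(0,2)$. By (2.1), the last coordinate of $h$ exceeds $1$ on $\partial D_i$. Hence $\partial D_i\subset\Omega$, the first $n$ coordinates of $h$ equal $f$ there, and $f(\partial D_i)\subset E_i:=\overline B(p_i,\varepsilon)$. The set $\Omega'\setminus E_i$ is connected and contains at least one of $0,z$. This proves (2.2).

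Since $2\varepsilon d<1$, some sphere $\partial B(0,\tau)$ with $1<\tau<2$ misses all the $E_i$. By (2.2), all preimages of points of this sphere lie in $\bigcup D_i$. So the bounded open set $G=f^{-1}B(0,\tau)$ has its boundary in $\bigcup D_i$.

The complement of $\bigcup D_i$ is connected and unbounded, so $G\subset\bigcup D_i$. Thus $G$ misses every $\partial D_i$, and each $N_i$ is constant on $B(0,\tau)$. Matching points within each $D_i$ gives
$$\varrho(0,p)\le2T\rho\sqrt d\le C_0s\qquad(|p|\le1).$$
This is the stated inequality. We keep the name $C_0\ge1$ for its constant.

It follows that $F$ is weakly $C_0$-quasisymmetric on $B(y,\Delta(y)/10)$. A weakly quasisymmetric embedding of a path-connected doubling space into a doubling space is quasisymmetric, quantitatively [H, Theorem 10.19]. The space $\mathcal A_d(\mathbb R^n)$ is doubling, being a quotient of $\mathbb R^{nd}$ by a finite group of isometries. This proves part 1.

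### Part 2

If $\varrho(y,p)<s$, then $f^{-1}(p)$ lies within distance $s$ of $f^{-1}(y)$. Therefore
$$\mu(B_\varrho(y,s))\le d\,|B(0,s)|\qquad\text{for all }y,s.\tag{2.3}$$
Together with part 1, this gives $\mu(B(y,r))\le C\varrho(y,z)^n$.

By (1.1), every $\varrho$-Lipschitz function $u$ belongs to $W^{1,n}_{loc}(\Omega')$ and satisfies
$$|\nabla u|\le C(\operatorname{Lip}_\varrho u)\,w^{1/n}\quad\text{a.e.}\tag{2.4}$$
Take $u=\varrho(y,\cdot)$. By part 1, $u\ge\varrho(y,z)/C_0$ on $\partial B(y,r)$. By quasisymmetry, $u\le\varrho(y,z)/(2C_0)$ on $\overline B(y,\theta r)$ for a constant $\theta\in(0,1)$. The formula for the $n$-capacity of a spherical ring now gives
$$\varrho(y,z)^n\le C\int_{B(y,r)}|\nabla u|^n\le C\mu(B(y,r)).$$

### Part 3

Fix $B=B(a,r)$ with $r<\Delta(a)/1000$. Consider Euclidean balls $Q=B(x,t)$ with $x\in B$ and $t\le r$, and put $\mathsf d(Q)=\mu(Q)^{1/n}$. Parts 1 and 2 give $\mathsf d(Q)\asymp\operatorname{diam}_\varrho Q$ and, for a constant $\alpha>0$,
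$$\mathsf d(10Q)\le C\mathsf d(Q),\qquad \mathsf d(B(x,2^{-k}r))\le C2^{-\alpha k}\mathsf d(B).\tag{2.5}$$
Quasisymmetry also gives a constant $M$ such that
$$|y-z|/t\le M\varrho(y,z)/\mathsf d(Q)+1/n\qquad(y,z\in10Q).$$
Define a map $\Theta_Q$ with coordinates
$$\Theta_Q^i(y)=\inf_{z\in10Q}\Big\{\frac{z_i-x_i}{t}+\frac{M\varrho(y,z)}{\mathsf d(Q)}\Big\}.$$
On $10Q$ we have $|\Theta_Q(y)-(y-x)/t|\le1$. By (2.4), $|D\Theta_Q|\le Cw^{1/n}/\mathsf d(Q)$.

Fix $\beta\in C_c^\infty(B(0,1))$ with $\int\beta=1$. For a $\varrho$-Lipschitz function $u$, put $g=\operatorname{Lip}_\varrho u$ and
$$m_Q=\int_{10Q}u\,\beta(\Theta_Q)\det D\Theta_Q\,dy .$$
The density $\beta(\Theta_Q)\det D\Theta_Q$ vanishes on $10Q\setminus2Q$ and is bounded in absolute value by $Cw/\mu(Q)$. Its integral is $1$ by the degree formula. Hence $m_{B(x,t)}\to u(x)$ as $t\to0$.

Let $Q'=B(x',t/2)$ with $x'\in Q\cap B$. On $3Q\subset10Q'$ put $\Theta_\tau=(1-\tau)\Theta_Q+\tau\Theta_{Q'}$ for $0\le\tau\le1$. Then $|\partial_\tau\Theta_\tau|\le C$. On $3Q\setminus2Q$ we have $|\Theta_\tau|\ge2(1+\tau)-2\tau-1=1$, so $\beta(\Theta_\tau)=0$ there. Piola's identity gives
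$$\partial_\tau\big[\beta(\Theta_\tau)\det D\Theta_\tau\big]=\operatorname{div}\big[\beta(\Theta_\tau)\operatorname{adj}(D\Theta_\tau)\,\partial_\tau\Theta_\tau\big].$$
We integrate this against $u$. This is justified by mollification, since all maps involved are continuous and in $W^{1,n}$. Using (2.4), we obtain
$$|m_Q-m_{Q'}|\le C\,\mathsf d(Q)^{1-n}\int_{2Q}g\,d\mu .$$

Apply this along the chain $B,\ B(x,r/2),\ B(x,r/4),\dots$. By (2.5), for $x\in B$,
$$|u(x)-m_B|\le C\,\mathsf d(B)\sum_{k\ge0}\frac{2^{-\alpha k}}{\mu(B(x,2^{-k}r))}\int_{B(x,3\cdot2^{-k}r)}g\,d\mu .$$
Integrating in $x$, and using Fubini's theorem and the doubling property in (2.5), we get
$$\int_B|u-m_B|\,d\mu\le C\,\mathsf d(B)\int_{4B}g\,d\mu.\tag{2.6}$$

Now let $0<s<s(y)$ and $r=\sup\{|z-y|:\varrho(y,z)<s\}$. Then $r\le\Delta(y)/2000$. If $\Omega'=\mathbb R^n$, then $r$ is finite by global quasisymmetry. By part 1,
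$$B_\varrho(y,s)\subset B(y,r)\subset B(y,4r)\subset B_\varrho(y,Cs).\tag{2.7}$$
This gives the contractibility statement.

Points $z\in\partial B(y,r)$ satisfy $s\le\varrho(y,z)\le Cs$. So $\mu(B(y,r))\asymp s^n$ by part 2. Applying this with $s/C$ in place of $s$, and using (2.3), we get $\mu(B_\varrho(y,s))\asymp s^n$. By the standard density comparison, $\mu\asymp\mathcal H^n_\varrho$. The Poincaré inequality follows from (2.6) and (2.7).

### Part 4

Each branch satisfies $\|Dg_j\|^n\le K_IJ_{g_j}$. By Minkowski's determinant inequality,
$$|DF|^2\le\sum_j\|Dg_j\|^2\le K_I^{2/n}\sum_j\det(Dg_j^TDg_j)^{1/n}\le(K_I\mathbf JF)^{2/n}.$$
If $\rho$ is admissible for $F(\Gamma)$, then $(\rho\circ F)|DF|$ is admissible for $\Gamma$ outside a family of modulus zero. The area formula gives the modulus inequality. ∎

## 3. The main construction and its potential

Write $\mathbb B=B(0,1)$. Theorems B and C will follow from this statement about smooth maps.

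**Proposition 3.1.** *Let $n\ge2$, $\kappa>1$ and $L\ge1$. There are smooth $\kappa$-quasiconformal diffeomorphisms $h_1,h_2$ of $\mathbb R^n$, equal to the identity outside a compact subset of $\mathbb B$, such that for $H=(h_1,h_2)$ no map $\psi:\overline{\mathbb B}\to\mathbb R^n$ satisfies*
$$L^{-1}|H(x)-H(y)|\le|\psi(x)-\psi(y)|\le L|H(x)-H(y)|\quad\text{for all }x,y\in\overline{\mathbb B}.\tag{3.1}$$

The proof occupies Sections 3–5. We repeatedly perturb $H$ and remove holes of relative size $1/N$. Each round increases a potential $\Phi(DH)$ by at least $\frac12N^{-n-1/2}$ outside the holes. In the image of any $\psi$ as in (3.1), avoiding the new holes lengthens a path only by a factor $1+O(N^{-n-1})$. After $N^{n+1}$ rounds these two facts are incompatible.

### The potential

From now on $|\cdot|$ and $\langle\cdot,\cdot\rangle$ denote the Frobenius norm and inner product on matrices. Fix $0<\delta\le1/(4n)$ with $\big(\frac{1+\delta}{1-\delta}\big)^{n/2}\le\kappa$. For a $2n\times n$ matrix $A$ with invertible $n\times n$ blocks $A_1,A_2$, put
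$$P_i=A_i^TA_i,\quad r_i=\tfrac1n\operatorname{tr}P_i,\quad Q_i=P_i/r_i,\quad S=Q_1+Q_2-2I,\quad T=Q_1-Q_2 .$$
Let
$$\mathcal U=\{A:\det A_1>0,\ \det A_2>0,\ |S|<\delta,\ |T|<\delta\}.$$
On $\mathcal U$ define
$$\Phi(A)=\log r_1+\log r_2-b(|S|^2)-b(|T|^2),\qquad b(s)=-\log(1-s^2/\delta^4).$$
Note that $b(0)=b'(0)=0$ and $b'>0$ on $(0,\delta^2)$.

For $A\in\mathcal U$ the eigenvalues of $Q_i$ lie in $(1-\delta,1+\delta)$. So both blocks are $\kappa$-quasiconformal, and $|Av|^2\ge(1-\delta)(r_1+r_2)|v|^2$. In particular,
$$|Av|\ge\frac{|A|\,|v|}{2\sqrt n},\qquad |Av|\ge e^{\Phi(A)/4}|v|.\tag{3.2}$$

Let $\Lambda_A=\operatorname{diag}(\sqrt{r_1}I,\sqrt{r_2}I)$ and $\bar A=\Lambda_A^{-1}A$. Then $\bar A$ lies in $\mathcal U_1=\{A\in\mathcal U:r_1=r_2=1\}$. Multiplying the two blocks by fixed positive scalars preserves $\mathcal U$ and changes $\Phi$ by a constant. Put
$$m(A)=\delta-\max(|S|,|T|),\qquad\|Z\|_A=\frac{|\Lambda_A^{-1}Z|}{m(A)},\qquad\sigma(A)=m(A)\,s_2\big(\nabla\Phi(\bar A)\big),$$
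where $s_1\ge s_2\ge\cdots$ denote singular values. We have $|Z|\le|A|\,\|Z\|_A$.

**Lemma 3.2.** *There are constants $0<c_1\le1/(32\sqrt n)$ and $C_1$, depending only on $n,\delta$, such that the following hold.*

(a) *If $A\in\mathcal U$ and $\|Z\|_A\le c_1$, then $A+Z\in\mathcal U$ and*
$$\Phi(A+Z)\ge\Phi(A)+\langle\nabla\Phi(A),Z\rangle-C_1\|Z\|_A^2 .$$

(b) *The set $\{A\in\mathcal U_1:\sigma(A)\le c\}$ is compact for all sufficiently small $c\ge0$.*

(c) *If $A\in\mathcal U_1$ and $\sigma(A)=0$, there are a unit vector $e\in\mathbb R^n$, a vector $a\in\mathbb R^{2n}$ and $k>0$ such that $\nabla\Phi(A)e\ne0$ and*
$$\Phi(A+t\,a\otimes e)=\Phi(A)+kt^2+O(t^3).$$

*Proof.* (a) By scaling, assume $A\in\mathcal U_1$. The closure of $\mathcal U_1$ is compact and consists of matrices with invertible blocks, and $r_i,S,T$ are smooth near it. So if $|Z|\le c_1m(A)$ with $c_1$ small, the segment from $A$ to $A+Z$ stays in $\mathcal U$, with $m\ge m(A)/2$ along it. There $|b'|\le C/m(A)$ and $|b''|\le C/m(A)^2$, so $|D^2\Phi|\le C/m(A)^2$. Apply Taylor's theorem.

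(b) Write $\Phi(A)=\Psi(P_1,P_2)$. At $A\in\mathcal U_1$ define the traceless symmetric matrices
$$Y_1=2b'(|S|^2)S+2b'(|T|^2)T,\qquad Y_2=2b'(|S|^2)S-2b'(|T|^2)T .$$
At such a point $dr_i=\frac1n\operatorname{tr}dP_i$ and $dQ_i=dP_i-Q_i\,dr_i$. Hence
$$G_i:=\nabla_{P_i}\Psi=\frac{1+\langle Y_i,Q_i\rangle}{n}I-Y_i,\qquad\langle G_i,Q_i\rangle=1,\qquad\nabla\Phi(A)=\begin{pmatrix}2A_1G_1\\2A_2G_2\end{pmatrix}.\tag{3.3}$$
Evaluating $\langle G_i,Q_i\rangle=1$ in an eigenbasis of $G_i$ gives $s_1(G_i)\le2+4n\,s_2(G_i)$. Also $|Y_i|\le|G_i|$ and $s_2(\nabla\Phi(A))\ge s_2(G_i)$.

If $m(A)\le\delta/2$, the formula for $b'$ gives $|Y_1|+|Y_2|\ge c/m(A)$. Combining these estimates, $\sigma(A)\ge c'-Cm(A)$ with $c'>0$. Thus small sublevel sets of $\sigma$ stay away from $\{m=0\}$, which proves (b).

(c) Here $\nabla\Phi(A)$ has rank at most one. So $G_1$ and $G_2$ vanish on a common hyperplane $e^\perp$, with $|e|=1$. By (3.3),
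$$G_i=\frac{e\otimes e}{q_i},\qquad q_i=e\cdot Q_ie .$$
In particular $\nabla\Phi(A)e\neq0$. Let $E=e\otimes e-I/n$. Taking traceless parts gives $Y_i=-E/q_i$, and so
$$4b'(|T|^2)\,T=\frac{q_1-q_2}{q_1q_2}E .$$
If $T\ne0$, then $T=\nu E$ with $\nu\ne0$. In that case $q_1-q_2=e\cdot Te=\nu(1-1/n)$, so $4b'(|T|^2)=(1-1/n)/(q_1q_2)$. If $T=0$, then $b'(|T|^2)=0$. In both cases
$$T\in\mathbb RE,\qquad 8b'(|T|^2)\le\frac{2(1-1/n)}{(1-\delta)^2}.\tag{3.4}$$

Choose a unit vector $u\perp e$, and set $a_1=A_1^{-T}u$, $a_2=-A_2^{-T}u$ and $a=(a_1,a_2)$. This shears the two blocks in opposite directions. With $X=u\otimes e+e\otimes u$, the Gram matrices of the blocks of $A+t\,a\otimes e$ are
$$P_1+tX+t^2|a_1|^2e\otimes e,\qquad P_2-tX+t^2|a_2|^2e\otimes e .$$
The terms $\pm tX$ leave $r_1,r_2,S$ unchanged. They replace $|T|^2$ by $|T+2tX|^2=|T|^2+8t^2$, because $X\perp E$. So the stated expansion holds with
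$$k=\sum_{i=1}^2\frac{|a_i|^2}{q_i}-8b'(|T|^2)\ \ge\ \frac2{(1+\delta)^2}-\frac{2(1-1/n)}{(1-\delta)^2}.$$
Here we used (3.4) and $|a_i|^2=u\cdot Q_i^{-1}u\ge1/(1+\delta)$. Finally $k>0$, since $(1-\delta)^2/(1+\delta)^2>1-4\delta\ge1-1/n$. ∎

## 4. Paths that avoid holes

A set is *$s$-separated* if distinct points of it are at distance at least $s$.

**Lemma 4.1.** *Let $0<\varepsilon\le1/20$, let $Z\subset\mathbb R^n$ be $s$-separated, and let $p,q$ lie outside the open balls $B(z,\varepsilon s)$, $z\in Z$. Then $p$ and $q$ are joined by a path that avoids these balls, stays within distance $3s$ of $[p,q]$, and has length at most*
$$(1+C\varepsilon^{n+1})|p-q|+Cs,\qquad C=C(n).$$

*Proof.* Assume $p\ne q$, and let $e$ be the direction of $q-p$. Translate $[p,q]$ by a vector $v$ chosen uniformly in the disc of radius $s$ in $e^\perp$. At most $C(1+|p-q|/s)$ of the balls can be hit, each with probability at most $\varepsilon^{n-1}$. Fix $v$ such that $[p+v,q+v]$ hits at most $C\varepsilon^{n-1}(1+|p-q|/s)$ balls.

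Consider a ball that is hit and whose centre $z$ is at distance at least $s$ from both $p+v$ and $q+v$. Let $z'$ be the point of the translated segment nearest to $z$. Replace the subsegment with endpoints $z'\pm se/4$ by two segments through $z'+4\varepsilon s\nu$, where $\nu\perp e$ is a unit vector.

This detour lies in $B(z,s/2)$, so it meets no other ball and no other detour. It also misses $B(z,\varepsilon s)$. Indeed, wherever its axial distance from $z'$ is at most $\varepsilon s$, its distance from the line is at least $4\varepsilon s(1-4\varepsilon)>2\varepsilon s$. The detour adds at most $64\varepsilon^2s$ to the length.

Now add the segments $[p,p+v]$ and $[q+v,q]$. Any ball still met by the path has its centre within $2s$ of $p$ or $q$, so there are at most $C$ such balls. Go around each along its boundary sphere. ∎

Call a smooth map $H:\mathbb R^n\to\mathbb R^{2n}$ *admissible* if $DH\in\mathcal U$ everywhere and $H(x)=(x,x)$ outside a compact subset of $\mathbb B$. Its two components are then proper local diffeomorphisms of $\mathbb R^n$, hence $\kappa$-quasiconformal diffeomorphisms.

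Fix $L$. Let $H$ be admissible and let $U\subset\frac12\mathbb B$ be open. We call $(H,U)$ *$\ell$-crossable* if the following holds: for every $\psi$ satisfying (3.1), there is a path $\gamma$ in $U$, with endpoints more than $1/4$ apart, such that $\operatorname{length}(\psi\circ\gamma)<\ell$.

**Lemma 4.2.** *There are $N_0,C_2$, depending only on $n,L$, with the following property. Let $N\ge N_0$, put $\lambda_N=1+C_2N^{-n-1}$, and let $(H,U)$ be $\ell$-crossable. Then there is $\eta>0$ such that*
$$\Big(H',\ U\setminus\bigcup_{z\in\Gamma}\overline B(z,\sqrt n\rho)\Big)\quad\text{is }\lambda_N\ell\text{-crossable}$$
*whenever $0<\rho\le\eta$, the set $\Gamma$ is $N\rho$-separated (possibly empty), and $H'$ is admissible with $\|H'-H\|_\infty\le\eta$ and*
$$|DH'-DH|\le|DH|/(8\sqrt n)\quad\text{everywhere}.\tag{4.1}$$

*Proof.* Put $\varepsilon=9nL^2/N$. Choose $N_0$ so that $\varepsilon\le1/20$, and choose $C_2$ so that $\lambda_N=1+C\varepsilon^{n+1}$, with $C$ from Lemma 4.1.

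Suppose that no $\eta$ works. Then there are data $H_k\to H$, $\rho_k\to0$ and $\Gamma_k$ as above, and maps $\psi_k$ satisfying (3.1) for $H_k$, for which the required path does not exist. By (4.1) the $\psi_k$ are equi-Lipschitz. After translating them and passing to a subsequence, they converge uniformly to a map $\psi$ satisfying (3.1) for $H$. Let $\gamma$ be a path given for $\psi$ by crossability.

Each $x_0\in U$ is the centre of a ball $V\Subset U$ on which $|DH-DH(x_0)|\le a/(16\sqrt n)$, where $a=|DH(x_0)|$. By (4.1), $|DH_k-DH(x_0)|\le a/(4\sqrt n)$ on $V$. By (3.2) and (3.1),
$$\frac{a}{4\sqrt nL}|x-y|\le|\psi_k(x)-\psi_k(y)|\le2aL|x-y|\qquad(x,y\in V).\tag{4.2}$$

The sets $\psi(\frac12V)$ are open, by invariance of domain. So we can inscribe in $\psi\circ\gamma$ a polygon with the same endpoints and with vertices $p_i=\psi(x_i)$, such that each edge $[p_{i-1},p_i]$ lies in $\psi(\frac12V_i)$ for one of these balls $V_i$. Its length is less than $\ell$. By stability of the degree under uniform convergence, a fixed neighbourhood of the $i$th edge lies in $\psi_k(\frac12V_i)$ for all large $k$.

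Choose $x_{i,k}$ within distance $N\rho_k/2$ of $x_i$ and at distance at least $N\rho_k/2$ from $\Gamma_k$. Fix $i$, let $a$ be the constant belonging to $V_i$, and put $s=aN\rho_k/(4\sqrt nL)$. For large $k$, every hole $\overline B(z,\sqrt n\rho_k)$ that meets $\frac12V_i$ lies in $V_i$. By (4.2):

- the images $\psi_k(z)$ of the centres of these holes are $s$-separated;
- the image of each such hole lies in $B(\psi_k(z),\varepsilon s)$;
- the points $\psi_k(x_{i-1,k})$ and $\psi_k(x_{i,k})$ lie outside these balls.

Since $s\to0$, Lemma 4.1 joins these two points inside $\psi_k(\frac12V_i)$, avoiding the images of all holes, by a path of length at most $\lambda_N|p_i-p_{i-1}|+o(1)$.

Concatenate these paths and apply $\psi_k^{-1}$. For large $k$ this is a path of the kind assumed not to exist, a contradiction. ∎

## 5. Increasing the potential

### Corrugations, where $\nabla\Phi$ is close to rank one

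**Lemma 5.1.** *There are $c_0,g_*>0$ and an integer $J$, depending only on $n,\delta$, with the following property. Let $N\ge N_0$, let $(H,U)$ be $\ell$-crossable, and let $\theta>0$. Then there is an admissible $H'$ such that $(H',U)$ is $\lambda_N^J\ell$-crossable and, on $\frac12\mathbb B$,*
$$\Phi(DH')\ge\Phi(DH)-\theta+g_*\mathbf 1_{\{\sigma(DH')\le c_0\}} .$$

*Proof.* The set $\mathcal Z=\{A\in\mathcal U_1:\sigma(A)=0\}$ is compact. Take $A_0\in\mathcal Z$, with $e,a$ from Lemma 3.2(c). For $A\in\mathcal U_1$ near $A_0$, let $\xi(A)=\nabla\Phi(A)e\ne0$, and let $a(A)$ be the orthogonal projection of $a$ onto $\xi(A)^\perp$. Since $a(A_0)=a$, near $A_0$ we have
$$k(A):=\tfrac12D^2\Phi(A)[a(A)\otimes e,\,a(A)\otimes e]>0.$$
Put
$$v(A,t,\varphi)=t\,a(A)\sin\varphi-\frac{t^2k(A)}{4|\xi(A)|^2}\,\xi(A)\sin2\varphi .$$
Taylor's theorem gives, uniformly for $A$ near $A_0$ and all $\varphi$,
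$$\Phi(A+\partial_\varphi v\otimes e)-\Phi(A)=k(A)t^2\big(\cos^2\varphi-\tfrac12\cos2\varphi\big)+O(t^3)=\tfrac12k(A)t^2+O(t^3).$$

By compactness we obtain open sets $O_1,\dots,O_J\Subset\mathcal U_1$ covering $\mathcal Z$, corresponding data $e_j,v_j$, and constants $k_0,t_0,C>0$ as follows. For $A\in\overline{O_j}$ and $|t|\le t_0$, the matrix $A+\partial_\varphi v_j\otimes e_j$ lies in $\mathcal U$, and
$$|\partial_\varphi v_j|\le C|t|,\qquad\Phi(A+\partial_\varphi v_j\otimes e_j)\ge\Phi(A)+k_0t^2.\tag{5.1}$$

Choose $\zeta_j\in C_c^\infty(O_j;[0,1])$ such that the interiors of the sets $\{\zeta_j=1\}$ in $\mathcal U_1$ cover $\mathcal Z$. By Lemma 3.2(b), for some $c_0>0$ they also cover the compact set $\mathcal Z'=\mathcal U_1\cap\{\sigma\le c_0\}$. Hence there is $\varepsilon_0>0$ such that, on the $\varepsilon_0$-ball in $\mathcal U_1$ about any point of $\mathcal Z'$, some $\zeta_j$ is identically $1$. Fix $\chi\in C_c^\infty(\mathbb B;[0,1])$ with $\chi=1$ on $\frac12\mathbb B$.

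Let $0<\tau\le t_0$ and $H^0=H$. Given $H^{j-1}$, write $A(x)=DH^{j-1}(x)$ and $t_j(x)=\tau\chi(x)\zeta_j(\bar A(x))$. Define
$$H^j(x)=H^{j-1}(x)+\rho_j\Lambda_{A(x)}\,v_j\big(\bar A(x),t_j(x),x\cdot e_j/\rho_j\big).$$
The added term is taken to be zero where $t_j=0$. It is smooth and compactly supported in $\mathbb B$. As $\rho_j\to0$,
$$DH^j=\Lambda_A(\bar A+\partial_\varphi v_j\otimes e_j)+O(\rho_j),$$
and the main term stays in a fixed compact subset of $\mathcal U$.

Fix $\tau$ small, depending only on $n,\delta$. Then for all small $\rho_j$:

- $H^j$ is admissible and satisfies (4.1) relative to $H^{j-1}$;
- the normalized derivatives $\overline{DH^j}$ and $\overline{DH^{j-1}}$ differ by less than $\varepsilon_0/J$;
- $\Phi(DH^j)\ge\Phi(DH^{j-1})+k_0t_j^2-\theta/J$, by (5.1).

Taking $\rho_j$ smaller if necessary, Lemma 4.2 with $\Gamma=\emptyset$ shows that $(H^j,U)$ is $\lambda_N^j\ell$-crossable.

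Put $H'=H^J$. Suppose $x\in\frac12\mathbb B$ and $\sigma(DH'(x))\le c_0$. All the normalized derivatives $\overline{DH^j(x)}$ lie within $\varepsilon_0$ of $\overline{DH'(x)}\in\mathcal Z'$. So $t_j(x)=\tau$ for some $j$. The lemma follows with $g_*=k_0\tau^2$. ∎

### Sinks, where $\nabla\Phi$ has rank at least two

Put $g_N=N^{-n-1/2}$. We need a vector field with values in a $2$-plane that expands outside a sparse family of balls.

**Lemma 5.2.** *Let $M\ge1$. For every sufficiently large perfect square $N$ and every linear $2$-plane $\Pi\subset\mathbb R^n$, there are an $N$-separated set $\Gamma$ and a bounded smooth field $W:\mathbb R^n\to\Pi$ such that $|DW|\le1/M$ everywhere and*
$$\operatorname{div}W\ge M|DW|^2+g_N\qquad\text{where }\operatorname{dist}(\cdot,\Gamma)>\sqrt n .$$

*Proof.* After a rotation, $\Pi=\mathbb R^2\times\{0\}$. Write $y=(y',y'')\in\mathbb R^2\times\mathbb R^{n-2}$ and $r=|y'|$. Let $R=N^{n/2}$, which is an integer multiple of $N$.

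The set $N\mathbb Z^2\cap[0,R)^2$ has $N^{n-2}$ points. Let $o$ be a bijection from $(\mathbb Z/N\mathbb Z)^{n-2}$ onto it, and put
$$\Gamma=\{(Rj+o(k\bmod N),\,k):j\in\mathbb Z^2,\ k\in\mathbb Z^{n-2}\}.$$
Two distinct points of $\Gamma$ either have distinct first components in $N\mathbb Z^2$, or have second components that are distinct and congruent mod $N$. So $\Gamma$ is $N$-separated.

Let $\chi_0:[0,\infty)\to[0,1]$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $\beta(y'')=\prod_i\chi_0(2|y''_i|)$, with $\beta=1$ if $n=2$. Define
$$\vartheta(r)=\frac1{\log R}\int_r^\infty\chi_0(t/R)\,\frac{dt}t,\qquad V_0(y)=-\beta(y'')^2\big(1-\chi_0(2r)\big)\vartheta(r)\,\frac{(y',0)}{r^2}.$$
The field $V_0$ vanishes for $r\le1/2$. For $r\ge1/2$ we have $0\le\vartheta\le3\chi_0(r/R)$ and $|\vartheta'|\le\chi_0(r/R)/r$. Therefore
$$|DV_0|\le C\beta\,\chi_0(r/R)/r,\qquad C=C(n).$$
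For $r>1$, a direct computation gives
$$\operatorname{div}V_0=\frac{\beta^2\chi_0(r/R)}{r^2\log R}\ \ge\ \frac{c\,|DV_0|^2}{\log R}.$$
If $|y|>\sqrt n$, then either $r>1$ or $V_0$ vanishes near $y$.

Let $V=\sum_{p\in\Gamma}V_0(\cdot-p)$. The supports of the summands have overlap at most $C(n)$, so $|V|+|DV|\le C(n)$. For every $y$ there is $p\in\Gamma$ with $\beta(y''-p'')=1$ and $|y'-p'|\le R$. Hence, where $\operatorname{dist}(\cdot,\Gamma)>\sqrt n$,
$$\operatorname{div}V\ge\frac{c}{\log N}\big(|DV|^2+N^{-n}\big).$$
At the same points, $W=N^{-1/4}V$ satisfies
$$\operatorname{div}W\ge\frac{cN^{1/4}}{\log N}\big(|DW|^2+g_N\big).$$
Also $|DW|\le CN^{-1/4}$ everywhere. Take $N$ large. ∎

**Lemma 5.3.** *Let $N$ be a perfect square, sufficiently large in terms of $n,\delta,L$. If $(H,U)$ is $\ell$-crossable, there are an admissible $H'$ and an open set $U'\subset U$ such that $(H',U')$ is $\lambda_N^{2^n}\ell$-crossable and, on $U'$,*
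$$\Phi(DH')\ge\Phi(DH)-\tfrac18g_N+\tfrac78g_N\mathbf 1_{\{\sigma(DH)\ge c_0\}} .$$

*Proof.* We use Lemma 5.2 with $M=\max\{1,\,4/(c_0c_1),\,4C_1/c_0^2\}$. Let $E=\{x\in\frac12\overline{\mathbb B}:\sigma(DH(x))\ge c_0\}$.

For small $h>0$, take a smooth partition of unity $(\chi_\alpha)_{\alpha\in\mathbb Z^n}$ with $\chi_\alpha$ compactly supported in $h(\alpha+(-1,1)^n)$. Keep only those $\chi_\alpha$ whose support meets $E$. They are supported in $\mathbb B$, and their sum is at most $1$ and equals $1$ on $E$. According to $\alpha\bmod 2$, they fall into $2^n$ classes. Within each class the supports are disjoint.

Choose $x_\alpha\in E\cap\operatorname{spt}\chi_\alpha$ and put $A_\alpha=DH(x_\alpha)$. The singular value decomposition of $\nabla\Phi(\bar A_\alpha)$ gives a $2$-plane $\Pi_\alpha\subset\mathbb R^n$ and a linear map $X_\alpha:\Pi_\alpha\to\mathbb R^{2n}$ with
$$\nabla\Phi(\bar A_\alpha)^TX_\alpha=\mathrm{id}_{\Pi_\alpha},\qquad\|X_\alpha\|_{op}\le m(A_\alpha)/c_0 .$$
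Take $W_\alpha,\Gamma_\alpha$ from Lemma 5.2 for $\Pi_\alpha$, and put $v_\alpha=\Lambda_{A_\alpha}X_\alpha W_\alpha$. Since $\nabla\Phi(A)=\Lambda_A^{-1}\nabla\Phi(\bar A)$, we have
$$\langle\nabla\Phi(A_\alpha),Dv_\alpha\rangle=\operatorname{div}W_\alpha,\qquad\|Dv_\alpha\|_{A_\alpha}\le|DW_\alpha|/c_0 .$$

The map $DH$ is uniformly continuous and has compact range in $\mathcal U$. So we can fix $h$ so small that, for $x\in\operatorname{spt}\chi_\alpha$, $A=DH(x)$ and all $y$,
$$\|Dv_\alpha(y)\|_A\le\frac{2|DW_\alpha(y)|}{c_0}\le\frac{c_1}2,\qquad\langle\nabla\Phi(A),Dv_\alpha(y)\rangle\ge\operatorname{div}W_\alpha(y)-\frac{g_N}8 .$$
By the choice of $M$, if $\operatorname{dist}(y,\Gamma_\alpha)>\sqrt n$ then
$$\langle\nabla\Phi(A),Dv_\alpha(y)\rangle-C_1\|Dv_\alpha(y)\|_A^2\ge\tfrac78g_N.\tag{5.2}$$

Put $H^0=H$ and $U^0=U$. For $j=1,\dots,2^n$ define
$$H^j(x)=H^{j-1}(x)+\rho_j\sum_{\alpha\text{ in class }j}\chi_\alpha(x)\,v_\alpha(x/\rho_j).$$
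Then $DH^j=DH+Z^j+O(\max_{i\le j}\rho_i)$, where
$$Z^j(x)=\sum_{i\le j}\ \sum_{\alpha\text{ in class }i}\chi_\alpha(x)\,Dv_\alpha(x/\rho_i),\qquad\|Z^j\|_{DH}\le c_1/2 .$$
If all the $\rho_i$ are below a fixed threshold, then $\|DH^j-DH\|_{DH}\le c_1$ for all $j$. By Lemma 3.2(a), each $H^j$ is then admissible. Since $c_1\le1/(32\sqrt n)$, it also satisfies (4.1) relative to $H^{j-1}$.

Let $\Gamma^j$ consist of the points $z\in\rho_j\Gamma_\alpha$, for $\alpha$ in class $j$, such that $\overline B(z,\sqrt n\rho_j)$ meets $\operatorname{spt}\chi_\alpha$. The supports in one class are at positive distance from each other, so $\Gamma^j$ is $N\rho_j$-separated for small $\rho_j$. Put
$$U^j=U^{j-1}\setminus\bigcup_{z\in\Gamma^j}\overline B(z,\sqrt n\rho_j).$$
Choose $\rho_1,\rho_2,\dots$ successively, each small enough for Lemma 4.2. Then $(H',U')=(H^{2^n},U^{2^n})$ is $\lambda_N^{2^n}\ell$-crossable.

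For $x\in U'$, inequality (5.2) applies to every nonzero term of $Z^{2^n}(x)$. The function $Z\mapsto\langle\nabla\Phi(A),Z\rangle-C_1\|Z\|_A^2$ is concave and vanishes at $0$. So Lemma 3.2(a) gives
$$\Phi(DH+Z^{2^n})\ge\Phi(DH)+\tfrac78g_N\sum_\alpha\chi_\alpha\qquad\text{on }U'.$$
If the threshold for the $\rho_i$ was chosen small enough, the $O(\max\rho_i)$ term changes $\Phi$ by at most $g_N/8$. ∎

### Proof of Proposition 3.1

Start with $H(x)=(x,x)$ and $U=\frac12\mathbb B$. Then $\Phi(DH)=0$. A segment of length $1/3$ shows that $(H,U)$ is $L$-crossable.

Let $N$ be a large perfect square with $g_N\le g_*$. One *round* consists of Lemma 5.1 with $\theta=g_N/8$, followed by Lemma 5.3. At each point, the intermediate map has $\sigma\le c_0$ or $\sigma\ge c_0$, so at least one of the two lemmas gives a gain there. Hence a round increases $\Phi(DH)$ by at least $g_N/2$ at every point of the new open set. It multiplies $\ell$ by $\lambda_N^{J+2^n}$.

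After $N^{n+1}$ rounds we have a pair $(H,U)$ with $\Phi(DH)\ge\sqrt N/2$ on $U$. This pair is $\ell_*$-crossable, where
$$\ell_*=L\exp\big((J+2^n)C_2\big)$$
does not depend on $N$.

Suppose $\psi$ satisfies (3.1) for this $H$, and take the path $\gamma$ given by crossability. It is rectifiable, since $\psi$ is bi-Lipschitz for the Euclidean metric. By (3.2),
$$\tfrac14e^{\sqrt N/8}\le\operatorname{length}(H\circ\gamma)\le L\operatorname{length}(\psi\circ\gamma)\le L\ell_* .$$
This is false for large $N$. So for large $N$ no such $\psi$ exists. ∎

## 6. Proofs of Theorems B and C

We use the following observation.

**(∗)** *If metrics on a set converge pointwise to a metric, and each admits an $m$-bi-Lipschitz embedding into $\mathbb R^n$, then so does the limit.*

To see this, normalize the embeddings at one point and take their pointwise limit along a free ultrafilter.

### Proof of Theorem B

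Consider the homeomorphisms of $\mathbb R^n\cup\{\infty\}$ that fix every point outside $\Omega$. They form a complete metric space under uniform spherical convergence of the maps and their inverses. Write $f_\phi=f_0\circ\phi^{-1}$. Let $\mathcal X_0$ be the set of those $\phi$ for which $f_\phi$ is quasiregular with
$$K_I(f_\phi)<\kappa K_I(f_0),\qquad K_O(f_\phi)<\kappa K_O(f_0).$$
It contains the identity. Let $\mathcal X$ be its closure.

Locally uniform limits of quasiregular maps with bounded dilatations are quasiregular, and both dilatations are lower semicontinuous [R, Theorem VI.8.6]. So for $\phi\in\mathcal X$, the map $f_\phi:\Omega\to\Omega'$ is proper and quasiregular of degree $d$, with the bounds stated in the theorem. Its multi-valued inverse is obtained by applying $\phi$ to each point of the multi-valued inverse of $f_0$. Hence the associated distance $\varrho_\phi(y,z)$ is continuous in $\phi$.

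For a ball $Q\subset\Omega'$ with rational centre and radius, and for $m\in\mathbb N$, let
$$\mathcal E(Q,m)=\{\phi\in\mathcal X:(Q,\varrho_\phi)\text{ has an $m$-bi-Lipschitz embedding into }\mathbb R^n\}.$$
By (∗), this set is closed. We show that it has empty interior. Baire's theorem then gives a dense set of $\phi\in\mathcal X$ lying in no $\mathcal E(Q,m)$, which proves the theorem.

Suppose instead that $\mathcal E(Q,m)$ contains a neighbourhood in $\mathcal X$ of some $\phi\in\mathcal X_0$. Put $f=f_\phi$. Choose $y_0\in Q$, not a branch value of $f$, at which all the inverse branches $g_1,\dots,g_d$ are differentiable with invertible derivatives $T_1,\dots,T_d$. Almost every point of $Q$ has these properties.

Choose $\kappa'>1$ so that multiplying the dilatations of $f$ by $\kappa'$ preserves the strict inequalities defining $\mathcal X_0$. Put $M=\sqrt d\,\max_j\max(|T_j|,|T_j^{-1}|)$. Apply Proposition 3.1 with $\kappa'$ and $L=mM$ to obtain $H=(h_1,h_2)$. Set $h_j=h_2$ for $j\ge3$, and
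$$h_j^t(y)=y_0+t\,h_j\big((y-y_0)/t\big).$$

For small $t$ the sets $g_j(B(y_0,2t))$ are disjoint. Let $\Psi_t=g_j\circ h_j^t\circ g_j^{-1}$ on the $j$th of these sets, and let $\Psi_t$ be the identity elsewhere. Put $\phi_t=\Psi_t\circ\phi$.

The map $f_{\phi_t}$ equals $(h_j^t)^{-1}\circ f$ on $g_j(B(y_0,2t))$. It equals $f$ outside the compact set $\bigcup_jg_j(\overline B(y_0,t))$. Hence $\phi_t\in\mathcal X_0$. Also $\phi_t\to\phi$, so $\phi_t\in\mathcal E(Q,m)$ for small $t$.

Near $y_0$, the inverse branches of $f_{\phi_t}$ are $g_j\circ h_j^t$. The points $g_j(y_0)$ are distinct, so for small $t$ the optimal matching over $\overline B(y_0,t)$ pairs each branch with itself. Thus for $x,x'\in\overline{\mathbb B}$,
$$\lim_{t\to0}t^{-1}\varrho_{\phi_t}(y_0+tx,\,y_0+tx')=\Big(\sum_{j=1}^d\big|T_j\big(h_j(x)-h_j(x')\big)\big|^2\Big)^{1/2}.$$
By (∗), the limit metric has an $m$-bi-Lipschitz embedding into $\mathbb R^n$. It is also $M$-bi-Lipschitz equivalent to $|H(x)-H(x')|$. This contradicts Proposition 3.1. ∎

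### Proof of Theorem C

Repeat the argument with $\Omega=\mathbb R^n$. Now let $\mathcal X_0$ be the set of quasiconformal maps with $K(\phi)<\kappa$, and let
$$\varrho_\phi(y,z)=\big(|y-z|^2+|\phi(y)-\phi(z)|^2\big)^{1/2}$$
be the metric of the graph.

Given $\phi\in\mathcal X_0$, choose $\kappa'>1$ with $\kappa'^2K(\phi)<\kappa$. Choose a point $y_0\in Q$ at which $\phi$ is differentiable with invertible derivative. Use the perturbation
$$\phi_t=\phi\circ h_2^t\circ(h_1^t)^{-1}\in\mathcal X_0 .$$
Its graph over $\overline B(y_0,t)$ is parametrized by $(h_1^t,\phi\circ h_2^t)$. The same blow-up, with $d=2$, $T_1=I$ and $T_2=D\phi(y_0)$, gives the same contradiction. Baire's theorem then yields the first assertion.

Finally, suppose that $J_\psi\asymp1+J_\phi$ on some ball, with $\psi$ quasiconformal there. Apply the classical case $d=1$ of Theorem A(2) to $\psi$ and to $\phi$. For $y,z$ in a smaller ball,
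$$|\psi(y)-\psi(z)|^n\asymp\int_{B(y,|y-z|)}(1+J_\phi)\asymp|y-z|^n+|\phi(y)-\phi(z)|^n .$$
So $\psi$ gives a bi-Lipschitz embedding of an open piece of the graph into $\mathbb R^n$, which is impossible. ∎
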